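\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cutting many measures with a soft knife}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Pali\'c, Sober\'on and Ziegler proved that for any $m\geq n(c-d)+d$ absolutely continuous measures on $\R^d$, where $c\geq d$, some partition of $\R^d$ into $n$ convex pieces equiparts the first $d-1$ measures and gives every piece a positive share of at least $c$ measures.
The difficulty of their proof lies in the convex equipartition theorem, which they quote, and whose known proofs use optimal transport or the topology of configuration spaces.

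We give a short proof of both theorems that uses neither.
We replace convex pieces by an explicit partition of unity, apply the Borsuk--Ulam theorem for $\Z/p$ on a sphere, and pass to a limit.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By the ham-sandwich theorem, one hyperplane is enough to halve $d$ measures in $\R^d$.
Many measure partition problems arise from this fact by asking for more pieces or by allowing more measures; see the survey \cite{RS}.
With more than $d$ measures a fair division into convex pieces need not exist, but one can still ask that every piece receives something from many of the measures.

\begin{definition}
A \emph{convex partition} of $\R^d$ is a tuple $(C_1,\dots,C_n)$ of closed convex sets that cover $\R^d$ and whose interiors are non-empty and pairwise disjoint.
It \emph{equiparts} a measure $\mu$ if $\mu(C_i)=\frac1n\mu(\R^d)$ for all $i$.
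\end{definition}

Throughout, a \emph{measure} is a non-zero finite positive measure on $\R^d$ that is absolutely continuous with respect to the Lebesgue measure.
A convex set without interior points lies in a hyperplane, so a convex set of positive measure automatically has non-empty interior.

\medskip
Holmsen, Kyn\v{c}l and Valculescu \cite[Con.\,3]{HKV} considered colored point sets in general position in $\R^d$ that can be divided into $n$ groups of equal size, with at least $d$ colors in each group.
They conjectured that the groups can then be chosen to have pairwise disjoint convex hulls, and proved this in the plane.
The subject of this paper is the continuous analogue found by Blagojevi\'c, Pali\'c, Sober\'on and Ziegler \cite[Abstract and Thm.\,1.6]{BPSZ}.

\begin{theorem}[Blagojevi\'c, Pali\'c, Sober\'on, Ziegler]
\label{thm:main}
Suppose that the integers $d\geq2$, $n\geq 2$, $c\geq d$ and $m$ satisfy
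\[
m\geq n(c-d)+d.
\]
Then any measures $\mu_1,\dots,\mu_m$ on $\R^d$ admit a convex partition $(C_1,\dots,C_n)$ that equiparts $\mu_1,\dots,\mu_{d-1}$ and satisfies
\[
\#\{j : \mu_j(C_i)>0\}\geq c\qquad\text{for all }1\leq i\leq n.
\]
\end{theorem}

The bound on $m$ is best possible \cite[Thm.\,1.8]{BPSZ}.
Both proofs of Theorem~\ref{thm:main} in \cite{BPSZ} are brief reductions to the following result of Sober\'on \cite{Sob} and, independently, Karasev \cite{Kar,KHA}.
This is where the work lies, so we prove it rather than quote it.

\begin{theorem}[Sober\'on, Karasev]
\label{thm:equi}
For all integers $d\geq1$ and $n\geq 1$, any measures $\nu_1,\dots,\nu_d$ on $\R^d$ admit a convex partition into $n$ pieces that equiparts each of them.
\end{theorem}

A natural way to cut $\R^d$ into $p$ convex pieces is to take $p$ affine functions and to record at each point which of them is largest.
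The obstacle is that the measures of the pieces are discontinuous where two of the functions coincide.
The earlier proofs of Theorem~\ref{thm:equi} known to us deal with such coincidences in one of two ways.

The first way is to forbid them.
The parameters then form a configuration space of distinct points, and one needs a Borsuk--Ulam type theorem for that space.
This is obtained from homology with twisted coefficients in \cite{KHA}, from equivariant obstruction theory in \cite{BZ}, and from the Fadell--Husseini index in \cite{BS}.

The second way, taken by Sober\'on \cite{Sob}, is to let pieces merge and to subdivide them later by induction.
His only topological tool is Dold's theorem \cite{Dold}, but his test map is defined implicitly, by optimal transport.
It requires the existence of weights for which a power diagram has cells of prescribed measures \cite{AHA}, the uniqueness of these weights, their continuity in the sites, and an analysis of their limits when sites collide.
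It also requires measures with bounded convex support, so that general measures have to be reached by approximation.

\medskip
We keep Sober\'on's topology and his induction, and remove all of these analytic steps.
Our test map is given by a formula: the indicator functions of the pieces are replaced by the functions $e^{tf_i}/\sum_k e^{tf_k}$, which depend continuously on $f_1,\dots,f_p$ whether or not these coincide.
To recover a convex partition as $t\to\infty$ we need only a convergent subsequence and dominated convergence.

Several ingredients are borrowed.
The conclusion of Theorem~\ref{thm:scheme} is \cite[Lem.\,1]{Sob}.
The use of affine functions to treat all $d$ measures alike is due to Karasev \cite{Kar}.
The count in Section~\ref{sec:main} is that of \cite[Sec.\,4.5]{BPSZ}.
The ``softmax'' functions above are a standard smoothing of power diagrams in optimal transport, see \cite{Wol} and \cite[Sec.\,5.3]{PC}, and a similar smoothing of players' preferences appears in topological proofs on envy-free division \cite{SY,DI}.
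Our contribution is to use the softmax functions as the test map, and to observe that their limit handles coincidences at no extra cost.

\medskip
Section~\ref{sec:scheme} contains this argument, and Section~\ref{sec:nomap} recalls the classical fact about spheres on which it rests.
Theorems~\ref{thm:equi} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}.
The closing remarks, which are not needed for these proofs, treat the other existence theorems of \cite{BPSZ}.

\section{Existence of a coarse partition from non-existence of a map}
\label{sec:scheme}

Fix a prime $p$ and probability measures $\nu_1,\dots,\nu_d$ on $\R^d$.
The group $\Z/p$ acts on
\[
W:=\{y\in\R^p : y_1+\dots+y_p=0\}
\]
by shifting the coordinates cyclically, and hence acts on the unit sphere $S(W^k)$ of every power $W^k$.
We identify $(a_0,\dots,a_d)\in W^{d+1}$ with the affine map $f(x)=a_0+x_1a_1+\dots+x_da_d$ from $\R^d$ to $W$.
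Thus a point of $S(W^{d+1})$ is a tuple $f=(f_1,\dots,f_p)$ of affine functions on $\R^d$, and the group shifts these functions cyclically.
They add up to zero and are not all zero, so they are \emph{not all equal}.

For $t>0$ and $1\leq i\leq p$ set
\[
\varphi_i^t(f,x):=\frac{e^{tf_i(x)}}{e^{tf_1(x)}+\dots+e^{tf_p(x)}}.
\]
These $p$ numbers are positive and add up to $1$.
Therefore each of the $d$ rows of the matrix
\[
F_t(f):=\Big(\int_{\R^d}\varphi_i^t(f,x)\,d\nu_j(x)-\frac1p\Big)_{1\leq j\leq d,\ 1\leq i\leq p}
\]
lies in $W$.
The resulting test map $F_t\colon S(W^{d+1})\longrightarrow W^d$ is continuous by dominated convergence.
It is $\Z/p$-equivariant, because shifting the functions $f_i$ shifts the columns.

\begin{theorem}
\label{thm:scheme}
Suppose that no continuous $\Z/p$-equivariant map $S(W^{d+1})\longrightarrow S(W^d)$ exists.
Then there are a convex partition $(D_1,\dots,D_s)$ of $\R^d$ with $s\geq2$ and positive integers $k_1,\dots,k_s$ with sum $p$ such that
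\[
\nu_j(D_r)=\frac{k_r}{p}\qquad\text{for all }1\leq j\leq d\text{ and }1\leq r\leq s.
\]
\end{theorem}

\begin{proof}
Every $F_t$ has a zero $f^t$, since otherwise $F_t/\|F_t\|$ would be such a map.
By compactness, $f^t$ converges to some $f\in S(W^{d+1})$ along a sequence $t\to\infty$.
All limits below are taken along this sequence.

Let $g_1,\dots,g_s$ be the distinct functions among $f_1,\dots,f_p$, so that $s\geq2$, and put
\[
I_r:=\{i : f_i=g_r\},\qquad k_r:=\#I_r,\qquad D_r:=\{x\in\R^d : g_r(x)\geq g_q(x)\text{ for all }q\}.
\]
The sets $D_r$ are closed and convex, and they cover $\R^d$.
They overlap only within the set $N$ where two of the functions $g_r$ agree.
This is a finite union of hyperplanes, so the interiors of the $D_r$ are disjoint.

Let $x\notin N$, say $x\in D_q$, and choose $k\in I_q$.
For every $i\notin I_q$ the difference $f^t_i(x)-f^t_k(x)$ tends to $f_i(x)-f_k(x)<0$, and so
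\[
0<\varphi_i^t(f^t,x)\leq e^{t(f_i^t(x)-f_k^t(x))}\longrightarrow 0.
\]
Since the $p$ numbers $\varphi_i^t(f^t,x)$ add up to $1$, it follows for every $r$ and every $x\notin N$ that
\[
\sum_{i\in I_r}\varphi_i^t(f^t,x)\longrightarrow
\begin{cases}
1, & x\in D_r,\\
0, & x\notin D_r.
\end{cases}
\]
The left-hand side lies in $[0,1]$, and its $\nu_j$-integral equals $k_r/p$ because $F_t(f^t)=0$.
As $\nu_j(N)=0$, dominated convergence gives $\nu_j(D_r)=k_r/p$.
In particular, every $D_r$ has non-empty interior.
\end{proof}

\section{Non-existence of the equivariant map}
\label{sec:nomap}

The hypothesis of Theorem~\ref{thm:scheme} always holds.

\begin{theorem}[Borsuk--Ulam theorem for $\Z/p$]
\label{thm:nomap}
For a prime $p$ and an integer $d\geq1$, no continuous $\Z/p$-equivariant map $S(W^{d+1})\longrightarrow S(W^d)$ exists.
\end{theorem}

\begin{proof}
Dold's theorem \cite{Dold}, see also \cite[Sec.\,6.2]{Mat}, says in particular that if a non-trivial finite group acts freely on spheres $S^a$ and $S^b$ with $a>b$, then there is no continuous equivariant map $S^a\longrightarrow S^b$.
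Our actions are free: a non-trivial element of $\Z/p$ generates the group, so a vector of $W$ that it fixes has equal coordinates and is zero.
\end{proof}

\begin{remark}
For completeness, here is the standard proof of the case we use.
An equivariant map would restrict to an equivariant self-map $h$ of $X:=S(W^d)\subset S(W^{d+1})$.
Since $X$ contracts to a point inside the larger sphere, $h$ is null-homotopic and has Lefschetz number $1$.
Triangulate $X$ invariantly, for instance as the barycentric subdivision of the boundary of the polytope $W^d\cap[-1,1]^{pd}$.
The group permutes the simplices freely, as an invariant simplex would have a fixed barycenter.
Choose a simplicial approximation of $h$ on an iterated barycentric subdivision, one orbit of vertices at a time, so that it is equivariant.
Composed with the subdivision operator, it gives an equivariant self-map of the chain complex of $X$.
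The diagonal entries of this map are constant on orbits of simplices, so all its traces are divisible by $p$.
By the Hopf trace formula $p$ divides $1$, a contradiction.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:equi}}
We use induction on $n$, the case $n=1$ being trivial.
Let $n\geq2$, scale the $\nu_j$ to be probability measures, and let $p$ be a prime divisor of $n$.
Theorems~\ref{thm:scheme} and~\ref{thm:nomap} give a convex partition $(D_1,\dots,D_s)$ with $\nu_j(D_r)=n_r/n$, where $n_r:=k_rn/p$.
The $n_r$ are positive integers with sum $n$, and each is smaller than $n$ because $s\geq2$.

By induction, the restrictions of $\nu_1,\dots,\nu_d$ to $D_r$ are equiparted by a convex partition $(E_{r,1},\dots,E_{r,n_r})$ of $\R^d$.
The $n$ sets $D_r\cap E_{r,\ell}$ have measure $1/n$ with respect to every $\nu_j$, and they form a convex partition of $\R^d$.\qed

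\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
Put $\bar\mu_j:=\mu_j/\mu_j(\R^d)$ and apply Theorem~\ref{thm:equi} to the $d$ measures
\[
\mu_1,\ \dots,\ \mu_{d-1},\qquad \nu:=\bar\mu_d+\dots+\bar\mu_m.
\]
The resulting partition equiparts $\mu_1,\dots,\mu_{d-1}$, and each of its pieces $C_i$ satisfies
\[
\bar\mu_d(C_i)+\dots+\bar\mu_m(C_i)=\frac{m-d+1}{n}>c-d.
\]
No summand exceeds $1$, so at least $c-d+1$ summands are positive.
Together with $\mu_1,\dots,\mu_{d-1}$, this makes at least $c$ measures that are positive on $C_i$.\qed

\subsection{Remarks on the related theorems}

\begin{remark}
Two results of \cite{BPSZ}, proved there for prime powers $n=p^k$ with homotopy colimits and spectral sequences, follow as well.
The first, \cite[Thm.\,1.4]{BPSZ}, equiparts one prescribed measure under the assumption $m\geq n(c-d)+(d-1)\frac np+1$.
After relabeling the measures, it is a special case of Theorem~\ref{thm:main}.

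The second, \cite[Thm.\,1.5]{BPSZ}, equiparts $\mu:=\mu_1+\dots+\mu_m$, again with $c$ measures positive on every piece.
Its hypotheses give $\max\{m,n\}\geq n(c-d+1)+(d-1)\frac np$ or $m>n(c-1)$, and either inequality implies
\[
m\geq n(c-d+1)+d-1.
\]
This bound suffices for every $n\geq2$.
Indeed, apply Theorem~\ref{thm:equi} to $\mu_1,\dots,\mu_{d-2}$, $\mu$ and $\bar\mu_{d-1}+\dots+\bar\mu_m$.
On every piece the last measure has the value $(m-d+2)/n>c-d+1$.
So at least $c-d+2$ of its summands are positive there, in addition to $\mu_1,\dots,\mu_{d-2}$.
\end{remark}

\begin{remark}
The quantitative results \cite[Thms.\,1.9 and 1.10]{BPSZ} are deduced there from Theorem~\ref{thm:equi} by the following count, so they inherit our simplification.
Let $0<\alpha\leq\frac1n$ and $c=r_1+\dots+r_d$ with positive integers $r_k$.
Form $d$ disjoint groups of measures whose sizes $m_k\geq r_k$ satisfy
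\[
\frac{m_k}{n}\geq r_k-1+\alpha(m_k-r_k+1),
\]
and equipart, for each group, the sum of its normalized measures.
On every piece at least $r_k$ terms of the $k$-th sum are at least $\alpha$, since otherwise that sum would be smaller than the right-hand side.
Hence every piece holds at least the fraction $\alpha$ of $c$ measures.
The two theorems correspond to the choices $m_k=n(r_k-1)+1$ with $r_k\leq\lceil c/d\rceil$, and $m_k=\lceil (r_k-1)(1-\alpha)/(\frac1n-\alpha)\rceil$ with $r_k\geq2$ and $\alpha<\frac1n$.
\end{remark}

\begin{remark}
If no equipartition is required in Theorem~\ref{thm:main}, the partition can be a convex $n$-fan, that is, it can consist of $n$ convex wedges around one $(d-2)$-flat \cite[Thm.\,1.3]{BPSZ}.
The count of Section~\ref{sec:main} also gives this, without Theorem~\ref{thm:equi}.
For each $j\leq d-1$ pick a Lebesgue density point of the set where $\mu_j$ has positive density, and let $L$ be a $(d-2)$-flat through these points.
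Then $\mu_1,\dots,\mu_{d-1}$ are positive on every wedge of positive angle around $L$.
So it suffices to equipart $\nu=\bar\mu_d+\dots+\bar\mu_m$ by convex wedges around $L$.

Rotate a hyperplane around $L$ until it halves $\nu$, and cut its two sides into wedges $B_1,\dots,B_n$ and $B_{n+1},\dots,B_{2n}$ of equal $\nu$-measure, in cyclic order.
Take $C_i:=B_{2i-1}\cup B_{2i}$.
Each of these wedges lies in a half-space, and so is convex, except possibly $B_n\cup B_{n+1}$ when $n$ is odd.
But $B_n\cup B_{n+1}$ and $B_{2n}\cup B_1$ have disjoint interiors, so one of them has angle at most $\pi$.
After shifting the labels by $n$ if necessary, it is the first.
\end{remark}

\end{document}
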